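# General solution of the nonlocal massive Thirring model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the general smooth solution of the reverse space-time nonlocal massive Thirring model (MTM). An explicit integral equation on the segment joining the origin to $(x,t)$ turns any solution $F$ of $F_{xt}+F=0$ into a solution of the nonlocal MTM, defined off the zeros of two Fredholm determinants. Conversely, every smooth solution on the plane, or on a rectangle centred at the origin, comes from exactly one $F$. No decay or boundary condition is imposed. The known double Wronskian solutions correspond precisely to exponential polynomials $F$. We classify them and show that they approximate every smooth solution faster than any power of their order. For the classical MTM the determinants never vanish, and the construction is a bijection between all smooth solutions of the linear equation and all smooth solutions of the MTM.

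## 1 Introduction

Thirring [1] proposed his model of a self-interacting spinor field in 1958, and Mikhailov [2] found a Lax pair for its massive version. In light-cone coordinates the MTM is a reduction of the four-component system [3]

$$
\begin{aligned}
iq_{1,t}+q_3+q_1q_3q_4&=0, & iq_{2,t}-q_4-q_2q_3q_4&=0,\\
iq_{3,x}+q_1+q_1q_2q_3&=0, & iq_{4,x}-q_2-q_1q_2q_4&=0 .
\end{aligned}\tag{1.1}
$$

The classical MTM corresponds to $(q_2,q_4)=\delta(\bar q_1,\bar q_3)$, where $\delta=\pm1$. Nonlocal reductions go back to Ablowitz and Musslimani [4] and were studied for Thirring-type systems in [5–7]. The reduction

$$(q_2,q_4)(x,t)=\delta\,(q_1,q_3)(-x,-t)\tag{1.2}$$

gives the nonlocal MTM

$$iq_{1,t}+q_3+\delta q_1q_3\,q_3(-x,-t)=0,\qquad iq_{3,x}+q_1+\delta q_3q_1\,q_1(-x,-t)=0.\tag{1.3}$$

Wang, Liu, Wang and Zhang [6] solved (1.1) by double Wronskians and reduced these to solutions of (1.3), including solitons and algebraic solitons. Later work treats Cauchy matrix solutions and a second nonlocal reduction [7], rational solutions of the classical MTM [8], and its waves on nonzero backgrounds [9]. Each of these families depends on finitely many constants, whereas the general solution of (1.3) contains two arbitrary functions. Inverse scattering reaches larger classes, for the classical MTM [10] and the related nonlocal Fokas–Lenells equation [11], but requires decay at infinity.

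In this paper we find all smooth solutions of (1.3) on the plane and on centred rectangles, and locate the solutions of [6] among them. The main results are as follows.

* One explicit formula produces every such solution, each from a unique solution of the linearised equation. The Goursat problem is solvable on a rectangle exactly when a Fredholm determinant has no zero there (Theorem 3.3).
* The same formula linearises the classical MTM globally (Theorem 3.4).
* The solutions of [6] are those generated by exponential polynomials. They are classified by a single polynomial (Theorem 4.1) and are dense in all solutions, with a rate (Theorem 4.2).

Several ideas come from earlier work. Nonlinear solutions are built from linear ones in the direct linearisation of the MTM [12], and by Fredholm equations on a half-line for local and nonlocal equations in [13]. Krichever [14] described all solutions of the sine-Gordon and chiral field equations through a Riemann problem, and Sakhnovich [15] treated the sine-Gordon Goursat problem by Weyl functions. We use Lewy's composition of solutions [16]. Our commutator calculations follow the pattern of Marchenko's operator method [17] and of the Sylvester equation schemes [7,18,19]. Along one axis, our parametrisation is an analogue of Krein's accelerant [20] and Simon's $A$-amplitude [21]. To our knowledge, the formula on a finite segment and its completeness for (1.1) and (1.3) are new.

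Section 2 introduces the operators. Section 3 gives the general solution and its reductions. Section 4 deals with double Wronskians, and Section 5 contains conclusions. Two longer proofs are placed in Appendices A and B.

## 2 The linear equation and the integral operators

### 2.1 Composition of solutions

Write $p=(x,t)$, and let $r=(\xi,\tau)$ be an auxiliary point. Let $\mathcal S$ be the space of smooth complex solutions of

$$w_{\xi\tau}+w=0\quad\text{on }\mathbb R^2 .$$

On $\mathcal S$ the operator $Z=-i\partial_\xi$ has the inverse $-i\partial_\tau$. For $w\in\mathcal S$ we put $w_n=Z^nw$ and $(T_pw)(r)=w(r+p)$. The solutions of the linearisation of (1.3) at zero are the pairs $(w,w_{-1})$.

Throughout, $\Pi=[-x_0,x_0]\times[-t_0,t_0]$. We use two standard consequences of Picard iteration.

* Smooth data $w(\xi,0)$ and $w_{-1}(0,\tau)$ determine a unique $w\in\mathcal S$. Its $C^l(\Pi)$ norm is bounded by a constant times the $C^l$ norms of the data on the axes of $\Pi$.
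* A smooth solution of (1.1) on $\Pi$ is determined by its *Goursat data*, namely $q_1,q_2$ on $t=0$ and $q_3,q_4$ on $x=0$.

For $u,w\in\mathcal S$ define

$$(u*w)(r)=i\int_0^r\big[u(r-r')w(r')\,d\xi'-u_{-1}(r-r')w_{-1}(r')\,d\tau'\big].\tag{2.1}$$

The one-form is closed, so the path is immaterial, and $u*w=w*u$. Differentiation gives

$$
\begin{aligned}
-i\partial_\xi(u*w)&=u_1*w+u(0)w=u*w_1+w(0)u,\\
-i\partial_\tau(u*w)&=u_{-1}*w-u_{-1}(0)w_{-1}.
\end{aligned}\tag{2.2}
$$

Applying both rules shows that $u*w\in\mathcal S$.

Fix $F,G\in\mathcal S$ and put

$$Aw=F*w,\qquad Bw=T_{-p}(G*T_pw),\qquad H=T_{-p}G .$$

Thus $Bw$ is the integral (2.1) with $u=G$ and lower limit $p$. It follows that

$$
\begin{aligned}
[Z,A]w&=w(0)F, & [Z,B]w&=w(p)H,\\
B_xw&=-iw(p)H, & B_tw&=iw_{-1}(p)H_{-1}.
\end{aligned}\tag{2.3}
$$

### 2.2 Operators on a segment

For $w\in\mathcal S$ let $\mathbf w(\sigma)=(w(\sigma p),w_{-1}(\sigma p))^T$, $0\le\sigma\le1$. For $n=0,1$ set

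$$
M_n^F(\sigma)=i\begin{pmatrix}xF_n&-tF_{n-1}\\ xF_{n-1}&-tF_{n-2}\end{pmatrix}(\sigma p),
\qquad d_1^F=\begin{pmatrix}F(0)&0\\0&0\end{pmatrix},\qquad d_0^F=\begin{pmatrix}0&0\\0&-F_{-1}(0)\end{pmatrix},
$$

and define on $C([0,1],\mathbb C^2)$

$$
\begin{aligned}
\mathcal A_n\varphi(\sigma)&=d_n^F\varphi(\sigma)+\int_0^\sigma M_n^F(\sigma-\sigma')\varphi(\sigma')\,d\sigma',\\
\mathcal B_n\varphi(\sigma)&=d_n^G\varphi(\sigma)-\int_\sigma^1 M_n^G(\sigma-\sigma')\varphi(\sigma')\,d\sigma'.
\end{aligned}\tag{2.4}
$$

By (2.2), $\mathcal A_n\mathbf w$ and $\mathcal B_n\mathbf w$ are the restrictions to the segment of $Z^nAw$ and $Z^nBw$. These operators depend smoothly on $p$.

A product of a $d_1$ and a $d_0$ vanishes. Hence $\mathcal A_1\mathcal B_0$, $\mathcal A_0\mathcal B_1$ and the reversed products are integral operators with bounded kernels, continuous off the diagonal. We introduce the Hilbert–Carleman determinants [22, Ch. 9]

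$$f(p)=\det{}_2(I-\mathcal A_1\mathcal B_0),\qquad s(p)=\det{}_2(I-\mathcal A_0\mathcal B_1).\tag{2.5}$$

Recall that $\det_2(I-K)$ is an entire function of the Hilbert–Schmidt operator $K$, depends only on its nonzero eigenvalues, and vanishes exactly when $I-K$ is not invertible. So reversing the products does not change (2.5). Also $f(0)=s(0)=1$.

With $e_1=(1,0)$ and $e_2=(0,1)$, define $q[F,G]=(q_1,q_2,q_3,q_4)$ on the set $\{fs\ne0\}$ by

$$
\begin{aligned}
q_1&=e_1\big[(I-\mathcal A_1\mathcal B_0)^{-1}\mathbf F\big](1), &
q_3&=e_2\big[(I-\mathcal A_0\mathcal B_1)^{-1}\mathbf F\big](1),\\
q_2&=e_1\big[(I-\mathcal B_1\mathcal A_0)^{-1}\mathbf H\big](0), &
q_4&=e_2\big[(I-\mathcal B_0\mathcal A_1)^{-1}\mathbf H\big](0).
\end{aligned}\tag{2.6}
$$

On $\Pi$, all these functions depend only on the restrictions of $F,G$ to $\Pi$.

Put $F^\sharp(\xi,\tau)=F_{-1}(\tau,\xi)$ and $F^c(r)=\overline{F(-r)}$.

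**Lemma 2.1.** *The construction has the following symmetries.*

(a) *$(F,G)\to(cF,G/c)$ sends $q$ to $(cq_1,q_2/c,cq_3,q_4/c)$ and preserves $f,s$.*

(b) *$(F,G,p)\to(G,F,-p)$ exchanges $q_1\leftrightarrow q_2$, $q_3\leftrightarrow q_4$, $f\leftrightarrow s$.*

(c) *$(F,G,x,t)\to(F^\sharp,G^\sharp,t,x)$ exchanges $q_1\leftrightarrow q_3$, $q_2\leftrightarrow q_4$, $f\leftrightarrow s$.*

(d) *$(F,G,p)\to(F^c,G^c,-p)$ conjugates $q,f,s$.*

(e) *$(F,G)\to(\bar F,-\bar G)$ sends $q$ to $(\bar q_1,-\bar q_2,-\bar q_3,\bar q_4)$ and conjugates $f,s$.*

*Proof.* Parts (a) and (d) are immediate from (2.4). In (b), the reflection $\sigma\to1-\sigma$ exchanges $\mathcal A_n\leftrightarrow\mathcal B_n$ and $\mathbf F\leftrightarrow\mathbf H$.

Let $\Sigma_1,\Sigma_3$ be the Pauli matrices. In (c), $\mathcal A_n$ becomes $-\Sigma_1\mathcal A_{1-n}\Sigma_1$ and $\mathbf F$ becomes $\Sigma_1\mathbf F$, and likewise for $\mathcal B_n,\mathbf H$. In (e), $\mathcal A_n,\mathcal B_n,\mathbf F,\mathbf H$ become $(-1)^{n+1}\Sigma_3\bar{\mathcal A}_n\Sigma_3$, $(-1)^n\Sigma_3\bar{\mathcal B}_n\Sigma_3$, $\Sigma_3\bar{\mathbf F}$, $-\Sigma_3\bar{\mathbf H}$. ∎

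## 3 Solutions of the nonlocal massive Thirring model

We first solve the unreduced system (1.1), then show that no solution is missed, and finally impose the reductions.

### 3.1 Solutions of the unreduced system

**Theorem 3.1.** *For all $F,G\in\mathcal S$, $q[F,G]$ is a smooth solution of (1.1) on the open set $\{fs\neq0\}$.*

The next lemma shows that the first zero of $fs$ on a ray is a true singularity.

**Lemma 3.1.** *Suppose that $fs\neq0$ on the half-open segment $\{\lambda p:0\le\lambda<1\}$, and that $q[F,G]$ and its first derivatives are bounded there. Then $f(p)s(p)\ne0$. If $t=0$, bounds on $q_1,q_2,q_{1,x},q_{2,x}$ suffice.*

Both statements are proved in Appendix A. We shall use the following consequence.

$(\ast)$ If $fs$ has a zero in $\Pi$, and $\lambda_0\Pi$ is the smallest dilate of $\Pi$ containing one, then $q[F,G]$ or one of its first derivatives is unbounded in the interior of $\lambda_0\Pi$.

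### 3.2 Completeness

The problem on the $x$-axis is settled by the next lemma, proved in Appendix B.

**Lemma 3.2.** *To any smooth $q_1,q_2$ on $[-x_0,x_0]$ there correspond smooth $\alpha,\tilde\alpha$ on $[-x_0,x_0]$, analytic if $q_1,q_2$ are, with the following property. Let $0<|L|\le x_0$, and let $F,G\in\mathcal S$ satisfy $fs\ne0$ on the segment from $0$ to $(L,0)$. Then the first two components of $q[F,G]$ equal $q_1,q_2$ on this segment if and only if*

$$F(\xi,0)=\alpha(\xi),\qquad G(-\xi,0)=\tilde\alpha(-\xi)\qquad\text{for }\xi\text{ between }0\text{ and }L .$$

**Theorem 3.2.** *Let arbitrary smooth Goursat data for (1.1) be given on the axes of $\Pi$.*

(i) *There is a pair $F,G\in\mathcal S$, unique on $\Pi$, such that $fs\neq0$ on these axes and $q[F,G]$ takes the given data.*

(ii) *A smooth solution on $\Pi$ with these data exists if and only if $fs$ has no zero in $\Pi$. It is then $q[F,G]$.*

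*Proof.* (i) Lemma 3.2 forces $F(\cdot,0)=\alpha$ and $G(\cdot,0)=\tilde\alpha$. By Lemma 2.1(c), the data $q_3,q_4$ determine $F_{-1}(0,\cdot)$ and $G_{-1}(0,\cdot)$ in the same way. This proves uniqueness.

For existence, extend these four functions smoothly to $\mathbb R$ and solve the linear Goursat problems for $F$ and $G$. Suppose that $fs$ has a zero on the $x$-axis of $\Pi$, and take one nearest to the origin. Before that point the first two components of $q[F,G]$ equal the smooth data, by Lemma 3.2. This contradicts Lemma 3.1. So $fs\neq0$ on the $x$-axis, and the data are attained there. The $t$-axis is handled by Lemma 2.1(c).

(ii) If $fs\ne0$ on $\Pi$, apply Theorem 3.1. Conversely, let $q$ be a smooth solution with these data. By uniqueness for the Goursat problem, $q[F,G]=q$ on each $\lambda\Pi$ that is free of zeros of $fs$. A zero in $\Pi$ would therefore contradict $(\ast)$. ∎

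Exhausting the plane by rectangles, we see that the smooth solutions of (1.1) on $\mathbb R^2$ correspond one to one to the pairs $(F,G)\in\mathcal S^2$ for which $fs$ has no zero.

### 3.3 Reductions

**Theorem 3.3.** *Take $G=\delta F$ in (2.4)–(2.6).*

(i) *For every $F\in\mathcal S$ we have $s(p)=f(-p)$, and $(q_1,q_3)$ solves the nonlocal MTM (1.3) wherever $f(p)f(-p)\ne0$.*

(ii) *Arbitrary smooth data $q_1(x,0)$, $q_3(0,t)$ on the axes of $\Pi$ are attained by exactly one $F|_\Pi$ with $f\neq0$ on the axes. A smooth solution of (1.3) on $\Pi$ with these data exists if and only if $f$ has no zero in $\Pi$.*

(iii) *The map $F\mapsto(q_1,q_3)$ is a bijection from the set of $F|_\Pi$ with $f\ne0$ on $\Pi$ onto the set of all smooth solutions of (1.3) on $\Pi$. The same holds with $\mathbb R^2$ in place of $\Pi$.*

*Proof.* By Lemma 2.1(a,b), the involution $(F,G)\mapsto(\delta G,\delta F)$ acts on solutions by

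$$q(p)\mapsto\delta\,(q_2,q_1,q_4,q_3)(-p)$$

and replaces $f(p)$ by $s(-p)$. The fixed points of this action are the solutions satisfying (1.2). Together with Theorem 3.1, this gives (i).

For (ii), complete the data by (1.2). The completed data are fixed by the involution. By the uniqueness in Theorem 3.2(i), so is their pair $(F,G)$ on $\Pi$, that is, $G=\delta F$. The rest of (ii), and (iii), follow from Theorem 3.2(ii). ∎

**Remark 3.1.** The same argument applies to the other reductions. By Lemma 2.1(a,b,d), the classical reduction corresponds to $G=\delta F^c$. By Lemma 2.1(a,b,e), the reduction $(q_2,q_4)(p)=(-i\bar q_1,i\bar q_3)(-p)$ of [7] corresponds to $G=-i\bar F$. So (2.6) gives all smooth solutions of that nonlocal model as well.

In the classical case no condition on the determinants remains.

**Theorem 3.4.** *If $G=\delta F^c$, then $fs$ has no zero in $\mathbb R^2$. Consequently $F\mapsto(q_1,q_3)$ is a bijection from $\mathcal S$ onto the set of all smooth solutions of the classical MTM on $\mathbb R^2$.*

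*Proof.* We begin with the axes. By Lemma 2.1(b,c) it suffices to take $p=(x,0)$ with $x>0$. The operators (2.4) are then triangular $2\times2$ matrices of operators, and the $(2,2)$ entries of $\mathcal A_1$ and $\mathcal B_1$ vanish. So we only need to consider the scalar operators

$$Aw(\xi)=i\int_0^\xi F(\xi-\xi',0)w(\xi')\,d\xi',\qquad B=\delta A^*\qquad\text{on }L^2(0,x).$$

Let $\mathcal K=\ker(I-ZAB)$ and $\mathcal K'=\ker(I-AZB)$. These are finite-dimensional spaces of smooth functions. We use (2.3) and the identity

$$2\operatorname{Im}\langle Zw,w\rangle=|w(0)|^2-|w(x)|^2 .$$

Let $u\in\mathcal K$ and $y=ABu$. Then $Zy=u$, $y(0)=0$, and $\langle Zy,y\rangle=\delta\|Bu\|^2$ is real. Hence $y(x)=0$, and so $AZBy=ABZy=y$. Thus $AB$ maps $\mathcal K$ injectively into $\mathcal K'$.

Now let $y\in\mathcal K'$ and $w=By$. Then $w(x)=0$, and $\langle Zw,w\rangle=\delta\|y\|^2$ is real. Hence $w(0)=0$, and so $ZABy=AZBy=y$. Thus $\mathcal K'\subset\mathcal K$.

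It follows that $AB$ is an automorphism of $\mathcal K$. If $\mathcal K\neq0$, there is a nonzero $u\in\mathcal K$ with $u=\mu ABu$. Then $Zu=\mu u$ and $u(0)=0$, which is impossible. Hence $\mathcal K=\mathcal K'=0$, and $fs\ne0$ on the axes.

Off the axes we apply $(\ast)$. In the classical MTM the cubic terms only rotate phases, so in the interior of $\lambda_0\Pi$

$$|q_1(x,t)|\le|q_1(x,0)|+\Big|\int_0^t|q_3|\,dt'\Big|,\qquad |q_3(x,t)|\le|q_3(0,t)|+\Big|\int_0^x|q_1|\,dx'\Big| .$$

Gronwall's inequality bounds $q_1$ and $q_3$, and the equations then bound $q_{1,t}$ and $q_{3,x}$. Differentiating the equations gives linear ordinary differential equations with bounded coefficients for $q_{1,x}$ in $t$ and for $q_{3,t}$ in $x$. So these derivatives are bounded too. By $(\ast)$, $fs$ has no zero in any $\Pi$. The bijection follows from Theorem 3.2 and Remark 3.1. ∎

In particular, every $F$ with $F^c=\pm F$ gives a globally smooth solution of (1.3).

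## 4 Double Wronskian solutions

### 4.1 Classification

The solutions of order $N$ in [6] are built from an invertible $2N\times2N$ matrix $\Gamma$, a matrix $S$ with $\Gamma^2=\delta S^2$, and a vector $C$. Put $\Lambda=\Gamma^2$ and

$$\phi(p)=e^{\frac i2(\Lambda x+\Lambda^{-1}t)}C,\qquad\psi(p)=S\phi(-p),$$

$$[j,l;m,n]=\det(\Lambda^j\phi,\dots,\Lambda^l\phi,\Lambda^m\psi,\dots,\Lambda^n\psi).$$

After the $x$-derivatives in the Wronskians are evaluated, the formulas of [6] read

$$q_1=-\det\Gamma\,\frac{[0,N;0,N-2]}{[1,N;0,N-1]},\qquad q_3=-\det\Gamma\,\frac{[0,N;1,N-1]}{[1,N;1,N]}.\tag{4.1}$$

We identify these quotients with their continuous extensions.

Replacing $\Gamma$ by $S/\sqrt\delta$ changes at most the sign of (4.1), and $S\to-S$ also changes this sign. So we lose no solution by assuming $S=\sqrt\delta\,\Gamma$. If $C$ is not cyclic for $\Gamma$, all the determinants vanish identically. We therefore assume that it is cyclic, and then the denominators are nonzero at the origin.

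Let $\theta(z,r)=z\xi+\tau/z$. For a function $m$ meromorphic on $\mathbb C^*$ with finitely many poles, put

$$\mathcal Lm(r)=\sum_{z\ne0}\operatorname{Res}\big(m(z)e^{i\theta(z,r)}\big)\in\mathcal S .$$

We call these functions *exponential polynomials*. We have $\mathcal Lm=0$ exactly when $m$ is holomorphic on $\mathbb C^*$. Moreover $Z\mathcal Lm=\mathcal L(zm)$ and $T_p\mathcal Lm=\mathcal L(e^{i\theta(z,p)}m)$.

Call $m$ *proper* if it is rational, regular at $0$ and zero at $\infty$. Each exponential polynomial is $\mathcal Lm$ for a unique proper $m$. For proper $m,m'$,

$$\mathcal Lm*\mathcal Lm'=\mathcal L(mm'),\qquad \mathcal Lm(0)=\lim_{z\to\infty}zm,\qquad(\mathcal Lm)_{-1}(0)=-m(0).\tag{4.2}$$

For simple, distinct poles the first identity follows from (2.1), which gives

$$e^{i\theta(z,\cdot)}*e^{i\theta(z',\cdot)}=\frac{e^{i\theta(z,\cdot)}-e^{i\theta(z',\cdot)}}{z-z'} .$$

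The general case follows by continuity. The other two identities follow from the residue theorem.

**Theorem 4.1.** *Write $P(k)=\det(kI-\Gamma)=D(k^2)-\sqrt\delta\,kR(k^2)$. Then (4.1) is the solution of Theorem 3.3 generated by*

$$F=\mathcal L(R/D).$$

*Hence a solution of (1.3) is a double Wronskian solution if and only if its $F$ is an exponential polynomial. The distinct double Wronskian solutions correspond one to one to the monic polynomials $P$ of even degree for which $P(k)$ and $P(-k)$ are coprime. The least order of such a solution is $\frac12\deg P$.*

*Proof.* Fix a point $p$ at which $fs$ and the denominators in (4.1) are nonzero, and write $\theta=\theta(z,p)$ with $z=k^2$. There are unique polynomials $a=\sum_{j<N}a_jz^j$ and $b=\sum_{j\le N}b_jz^j$ such that

$$b(\Lambda)\phi=a(\Lambda)\psi,\qquad b_0=D(0)=\det\Gamma .$$

By Cramer's rule, the right-hand sides of (4.1) equal $a_{N-1}$ and $-a_0/(D(0)b_N)$.

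Since $C$ is cyclic, $be^{i\theta}-\sqrt\delta\,ka$ is divisible by $P(k)$ on $\mathbb C^*$. Multiply by $P(-k)$ and separate the even and odd parts in $k$. With $\Delta=D^2-\delta zR^2=P(k)P(-k)$, we find that

$$\frac{Rbe^{i\theta}-Da}{\Delta}\quad\text{and}\quad\frac{Dbe^{i\theta}-\delta zRa}{\Delta}\quad\text{are holomorphic on }\mathbb C^* .\tag{4.3}$$

Define

$$u=\mathcal L\frac{Rb}{\Delta},\qquad w=\mathcal L\frac{Db-\Delta}{z\Delta}.$$

Both fractions are proper, because $b_0=D(0)$. By (4.2), $ZAw=u-F$. By (4.3),

$$T_pu=\mathcal L\frac{Da}{\Delta},\qquad T_pw=\mathcal L\frac{\delta Ra}{\Delta}=G*T_pu .$$

Thus $w=Bu$ and $(I-ZAB)u=F$. By (2.3), also $(I-AZB)u=(1+w(0))F=b_NF$. Restricting to the segment and using (2.6) and (4.2), we obtain

$$q_1=u(p)=a_{N-1},\qquad q_3=\frac{u_{-1}(p)}{b_N}=-\frac{a_0}{D(0)b_N}.$$

This is (4.1).

Every monic $P$ of even degree with $P(0)\neq0$ is the characteristic polynomial of an invertible companion matrix, so every proper $R/D$ occurs. By Theorem 3.3, different $F$ give different solutions. Finally, $R/D$ is in lowest terms exactly when $P(k)$ and $P(-k)$ are coprime. ∎

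### 4.2 One-soliton solution

Let $\delta=1$ and take the plane wave $F=ce^{i\theta(z_0,r)}$. Then $P=k^2-ck-z_0$, and

$$q_1=\frac{c\,e^{i(z_0+c^2/2)(x+t/z_0^2)}}{\cos\omega+i(c/\nu)\sin\omega},\qquad \nu^2=c^2+4z_0,\quad\omega=\frac{c\nu}2\Big(x-\frac t{z_0^2}\Big).$$

This is the one-soliton solution of [6], and the limit $\nu\to0$ gives the algebraic soliton. If $z_0^2\notin\mathbb R$ and $c\nu\ne0$, then $\omega$ takes every complex value, and $q_1$ has infinitely many poles. So the condition on $f$ in Theorem 3.3 cannot be dropped.

### 4.3 Approximation of arbitrary solutions

**Theorem 4.2.** *Let $q$ be a smooth solution of (1.3) on $\Pi$. For all large $N$ there is a double Wronskian solution $q^N$ of order $N$, smooth on $\Pi$, such that for all $l$ and $m$*

$$\|q-q^N\|_{C^l(\Pi)}=O(N^{-m}).$$

*If the Goursat data of $q$ are analytic, the error is $O(e^{-cN})$ for some $c>0$.*

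*Proof.* Let $F$ generate $q$, and put $n=\lfloor N/3\rfloor$. Write the Chebyshev partial sums of degree less than $n$ of $F(\xi,0)$ on $[-x_0,x_0]$ and of $F_{-1}(0,\tau)$ on $[-t_0,t_0]$ as

$$\sum_{j=0}^{n-1}\mu_j\frac{(i\xi)^j}{j!},\qquad\sum_{j=0}^{n-1}\mu_{-1-j}\frac{(i\tau)^j}{j!}.\tag{4.4}$$

They converge in each $C^l$ faster than any power of $n$. For analytic data they converge geometrically, by Lemma 3.2 and [23]. The Chebyshev coefficients are bounded, and the monomial coefficients of the Chebyshev polynomials grow at most exponentially. Hence $|\mu_j|\le n!\,C_0^n$ for some constant $C_0$.

Set $\mu_j=0$ for $n\le j<N-n$, extend $\mu_j$ with period $N$, and define

$$F^N=\mathcal L\,\frac{\sum_{j=0}^{N-1}\mu_jz^{N-1-j}}{z^N-1}.$$

Then $F^N_j(0)=\mu_j$ for every $j\in\mathbb Z$. So the Taylor series of $F^N(\xi,0)$ and $F^N_{-1}(0,\tau)$ consist of (4.4) and terms of degree at least $N-n\ge2n$. In $C^l$ these tails are at most $C_1^n\,n!/(2n-l)!$, which decays faster than any exponential. Hence $F^N\to F$ in every $C^l(\Pi)$ at the stated rates.

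The resolvents in (2.6) are uniformly bounded on $\Pi$ for $F$, and therefore for all nearby functions. The kernels involve at most two derivatives of $F$. Thus $F\mapsto(q_1,q_3)$ is Lipschitz near $F$ from $C^{l+2}(\Pi)$ to $C^l(\Pi)$. By Theorem 4.1, the solution generated by $F^N$ is the double Wronskian solution with

$$P(k)=k^{2N}-1-\sqrt\delta\sum_{j=0}^{N-1}\mu_jk^{2N-1-2j}.\qquad∎$$

## 5 Conclusion

The smooth solutions of the nonlocal MTM are parametrised by solutions of its linearisation through the single formula (2.6). The only obstruction is a zero of the determinant $f$, and for the classical MTM this obstruction is absent. The double Wronskians of [6] form the exponential polynomial part of the correspondence. Although they are built on the zero background, on compact sets they approximate all smooth solutions, including those with nonzero backgrounds.

We have not described the zero set of $f$ for general $F$, nor decided which global solutions are bounded. Data of low regularity also remain to be treated.

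## Appendix A. Proofs of Theorem 3.1 and Lemma 3.1

Replace $(F,G)$ by $(\varepsilon F,\varepsilon G)$. We first work with formal power series in $\varepsilon$ whose coefficients lie in $\mathcal S$ and depend smoothly on $p$. Subscripts $x,t$ denote derivatives in $p$ at fixed $r$.

**Step 1: algebraic identities.** Put $\Omega=I-ZAB$ and

$$u=\Omega^{-1}F,\qquad v=(I-ZBA)^{-1}H,\qquad y=Av,$$

$$U=u_{-1}(p),\qquad V=v_{-1}(0),\qquad\rho=1+(Bu)(0),\qquad\kappa=1+y(p).$$

By (2.3),

$$(I-AZB)u=\rho F,\qquad(I-BZA)v=\kappa H.\tag{A.1}$$

Hence $q_1=u(p)$, $q_2=v(0)$, $q_3=U/\rho$ and $q_4=V/\kappa$.

Next we claim that

$$\Omega y_1=\kappa ZAH,\qquad\Omega(y+Vu)=ZAH_{-1}.\tag{A.2}$$

The first identity is $ZA$ applied to the second equation of (A.1). For the second, $BAv=v_{-1}-H_{-1}$ gives

$$\Omega y=A(I-ZBA)v-(BAv)(0)F=AH+H_{-1}(0)F-VF=ZAH_{-1}-VF .$$

**Step 2: derivatives.** Differentiating $\Omega u=F$ gives $\Omega u_x=-iq_1ZAH$ and $\Omega u_t=iUZAH_{-1}$. By (A.2),

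$$u_x=-i\frac{q_1}{\kappa}y_1,\qquad u_t=iU(y+Vu).\tag{A.3}$$

Under $(F,G,p)\to(G,F,-p)$, the quantities $u,y,U,\kappa$ become $T_pv,\,T_pBu,\,V,\,\rho$. So (A.3) also gives

$$v_x=-iv_1+i\frac{q_2}{\rho}ZBu,\qquad v_t=-iv_{-1}-iV(Bu+Uv).$$

Apply $A$ to these equations and use

$$Av_1=y_1-q_2F,\quad AZBu=u-\rho F,\quad Av_{-1}=y_{-1}+VF_{-1},\quad ABu=u_{-1}-F_{-1}.$$

The terms containing $F$ cancel, and we obtain

$$y_x=-iy_1+i\frac{q_2}{\rho}u,\qquad y_t=-iy_{-1}-iV(u_{-1}+Uy).\tag{A.4}$$

**Step 3: the equations.** We evaluate at $r=p$, using

$$\partial_x[w(p)]=(iw_1+w_x)(p),\qquad\partial_t[w(p)]=(iw_{-1}+w_t)(p).$$

From (A.4) and the symmetry used in Step 2,

$$\kappa_x=\frac{iq_1q_2}{\rho},\quad\kappa_t=-iUV\kappa,\qquad\rho_x=-\frac{iq_1q_2}{\kappa},\quad\rho_t=iUV\rho .$$

Thus $\rho\kappa$ is constant, and it equals $1$ at $p=0$. Hence $q_3=\kappa U$, $UV=q_3q_4$ and $\kappa_x=iq_1q_2\kappa$. Now (A.3) gives

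$$q_{1,t}=iU+iU(\kappa-1+Vq_1)=i(q_3+q_1q_3q_4),\qquad U_x=iq_1-i\frac{q_1}{\kappa}(\kappa-1)=\frac{iq_1}{\kappa}.$$

The second relation yields $q_{3,x}=i(q_1+q_1q_2q_3)$. The other two equations of (1.1) follow from Lemma 2.1(b).

**Step 4: the determinant.** Put $J_1=\rho\,y_1(p)$ and $J_2=y_{-1}(p)+UV$. From (A.3),

$$q_{1,x}=iu_1(p)-iq_1J_1,\qquad U_t=iu_{-2}(p)+iUJ_2 .$$

From (A.4),

$$
\begin{aligned}
\partial_x[y_1(p)]&=i\kappa q_2u_1(p), & \partial_t[y_1(p)]&=-iV\big(q_1+Uy_1(p)\big),\\
\partial_x[y_{-1}(p)]&=iq_2q_3, & \partial_t[y_{-1}(p)]&=-iV\big(u_{-2}(p)+Uy_{-1}(p)\big).
\end{aligned}
$$

Eliminating $u_1(p)$ and $u_{-2}(p)$ and using Step 3, we get

$$J_{1,x}=q_2q_{1,x},\qquad J_{1,t}=-iq_1q_4,\qquad J_{2,x}=iq_1q_4,\qquad J_{2,t}=q_3q_{4,t}.\tag{A.5}$$

Let $K(\sigma,\sigma')$ be the kernel of $K=\mathcal A_1\mathcal B_0$ at $p$. The operator $\mathcal A_1$ only involves $\sigma'\le\sigma$. Therefore the corresponding product at $\lambda p$ is, after a dilation, the operator with the same kernel on $[0,\lambda]^2$. Differentiating $\ln f=-\sum_{n\ge2}\operatorname{tr}K^n/n$ at $\lambda=1$ gives

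$$(x\partial_x+t\partial_t)\ln f=-\operatorname{tr}\big[\big((I-K)^{-1}-I\big)K(\cdot,1)\big](1).$$

Here $K(\cdot,1)=-\mathcal A_1M_0^G(\cdot-1)$, and its columns are the restrictions of $-ixZAH$ and $itZAH_{-1}$. By (A.2),

$$(x\partial_x+t\partial_t)\ln f=ix\big[J_1-(ZAH)(p)\big]-it\big[J_2-(AH_{-1})(p)\big].\tag{A.6}$$

**Step 5: continuation to $\varepsilon=1$.** The scalars $q_j,U,V,\rho,\kappa,J_1,J_2$ are all expressed through the operators (2.4) and the resolvents in (2.6). Their formal series are Neumann series. These converge for small $\varepsilon$, locally uniformly in $p$, together with all derivatives in $p$.

For fixed $p$, these scalars and their derivatives are holomorphic in $\varepsilon$ outside the zeros of the entire function $fs$, which form a discrete set. Therefore (1.1), $\rho\kappa=1$, (A.5) and (A.6) hold at $\varepsilon=1$ whenever $f(p)s(p)\ne0$. This proves Theorem 3.1.

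For Lemma 3.1, (A.5) gives

$$\frac d{d\lambda}\big[xJ_1(\lambda p)-tJ_2(\lambda p)\big]=\big(x^2q_2q_{1,x}-2ixt\,q_1q_4-t^2q_3q_{4,t}\big)(\lambda p),$$

which is bounded by hypothesis. The remaining terms in (A.6) are smooth on the whole plane. So $\frac{d}{d\lambda}\ln f(\lambda p)$ is bounded on $[0,1)$, and $f(p)\ne0$. Lemma 2.1(b) gives $s(p)\neq0$. ∎

## Appendix B. Proof of Lemma 3.2

For functions of one variable $\eta$ we write $Z=-i\partial_\eta$ and $(a*b)(\eta)=i\int_0^\eta a(\eta-\eta')b(\eta')\,d\eta'$. This agrees with (2.1) on the axis. Consider the problem

$$W_x=iZW-iq_2\,(ZW)*W,\qquad W(x,0)=q_1(x),\tag{B.1}$$

for $W(x,\eta)$ on the set $|x|\le x_0$, $|x+\eta|\le x_0$. Let $\tilde W$ solve the same problem with $q_1(x),q_2(x)$ replaced by $q_2(-x),q_1(-x)$. We shall take

$$\alpha=W(0,\cdot),\qquad\tilde\alpha=\tilde W(0,\cdot).$$

Let $\mathcal T_L$ be the triangle on which $x$, $\eta$ and $x+\eta$ all lie between $0$ and $L$.

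**Step 1: (B.1) has a unique smooth solution.** For $E=ZW$, the problem is equivalent to

$$E_x=iZE-iq_2(q_1E+E*E),\qquad E(x,0)=-iq_1'(x),\tag{B.2}$$

with $W=q_1+i\int_0^\eta E\,d\eta'$. Integrating along $x+\eta=\text{const}$ gives

$$E(x,\eta)=-iq_1'(x+\eta)+i\int_0^\eta\big[q_2(q_1E+E*E)\big](x+\eta-\sigma,\sigma)\,d\sigma .$$

In the norm $\|E\|=\sup e^{-\gamma|\eta|}|E|$, the integral term is at most $C\gamma^{-1}(\|E\|+\|E\|^2)$, with a corresponding Lipschitz bound. On any fixed ball of radius greater than $\sup|q_1'|$, the right-hand side is therefore a contraction once $\gamma$ is large. This gives existence and uniqueness, both on the full domain and on $\mathcal T_L$.

The $x$-derivatives of $E$ satisfy linear Volterra equations, and its $\eta$-derivatives are given by (B.2). So $E$ is smooth. For analytic data the same iteration converges with $x$ and $x+\eta$ in a convex complex neighbourhood of $[-x_0,x_0]$, so $E$ is analytic.

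**Step 2: the amplitudes determine the potentials.** We show that $W(0,\eta)$ and $\tilde W(0,-\eta)$, for $\eta$ between $0$ and $L$, determine $q_1,q_2$ between $0$ and $L$.

Take two pairs of potentials for which these functions agree. Let $n(x)$ be the sum of the $C^1$ norms in $\eta$ of the differences of $W(x,\cdot)$ on $\mathcal T_L$ and of $\tilde W(-x,\cdot)$ on $\mathcal T_{-L}$. Then $n(0)=0$, and $n(x)$ bounds the differences of $q_1(x)$ and of $q_2(x)$. Integrating (B.1) and (B.2) along characteristics from $x=0$ gives

$$n(x)\le C\Big|\int_0^xn(x')\,dx'\Big|.$$

Hence $n=0$.

**Step 3: relation with (2.6).** Let $fs\ne0$ on the segment from $0$ to $(L,0)$, and let $q_1,q_2$ now denote the components of $q[F,G]$ there.

For $p=(x,0)$ on this segment, consider $u=F+ZABu$ and $v=H+ZBAv$ as equations for functions of $\xi$ between $0$ and $L$. Between $0$ and $x$ they are closed, and uniquely solvable because $fs\neq0$. Between $x$ and $L$ they are Volterra equations. Their solutions are smooth in $(x,\xi)$. By the continuation in Step 5 of Appendix A, they satisfy the first equations of (A.2), (A.3) and (A.4), with $\rho\kappa=1$ and $\kappa_x=iq_1q_2\kappa$.

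On $\mathcal T_L$ put $\hat u(x,\eta)=u(x+\eta)$ and $\hat y(x,\eta)=y_1(x+\eta)/\kappa$. Then

$$\hat u_x=iZ\hat u-iq_1\hat y,\qquad\hat y_x=iq_2Z\hat u-iq_1q_2\hat y .$$

Define $W$ by the Volterra equation $(1+\hat y*)W=\hat u$. Then $W(x,0)=q_1(x)$, and $Z\hat u=(1+\hat y*)ZW+q_1\hat y$. Therefore

$$(1+\hat y*)W_x=\hat u_x-\hat y_x*W=(1+\hat y*)\big(iZW-iq_2(ZW)*W\big),$$

so $W$ solves (B.1).

At $x=0$ we have $\kappa=1$, $H=G$ and $\Omega=1-g*$, where $g=Z(F*G)$. Thus $(1-g*)\hat u=F$ and, by (A.2), $(1-g*)\hat y=g$. It follows that $\hat u=F+\hat y*F$, that is,

$$W(0,\eta)=F(\eta,0).$$

By Lemma 2.1(b), likewise $\tilde W(0,-\eta)=G(-\eta,0)$.

The "only if" part of the lemma now follows from the uniqueness in Step 1, and the "if" part from Step 2. ∎
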